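\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
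\DeclareMathOperator{\tr}{tr}

\title{Quantum controllability of a rotating molecule\\ for all values of the rotational constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which operations can be performed on the rotational state of a rigid molecule by two or three orthogonal electric fields acting on its dipole moment. For all positive rotational constants and every nonzero dipole, the strong closure of the propagators is the group of all unitary operators that commute with the geometric symmetries of the problem.

In particular, three fields control an asymmetric top if and only if its dipole does not lie along a principal axis. This was known only for almost every value of the rotational constants. Two fields suffice exactly when the molecule is chiral, and three fields then control the two enantiomers independently. With three fields of unrestricted amplitude, the results hold in any prescribed time. The proof rests on a necessary and sufficient controllability criterion for discrete spectrum systems, which contains no nonresonance condition.
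\end{abstract}

\noindent\textbf{Keywords:} Schr\"odinger equation, bilinear control, asymmetric top, quadratic symmetries, small-time controllability, chiral molecules

\section{Introduction}

The rotation of a rigid molecule in an electric field is one of the basic infinite-dimensional models of quantum control \cite{KLS}. The state is a unit vector of $L^2(\SO(3))$, and it evolves according to
\begin{equation}\label{eq:top}
\ii\frac{\partial}{\partial t}\psi(R,t)=(AP_a^2+BP_b^2+CP_c^2)\psi(R,t)-\sum_{j=1}^{\ell}u_j(t)\langle R\delta,e_j\rangle\psi(R,t).
\end{equation}
Here $A\ge B\ge C>0$ are the rotational constants, $P_a,P_b,P_c$ are the components of the angular momentum along the principal axes, and $\delta=(\delta_a,\delta_b,\delta_c)^T\neq0$ is the dipole moment. The fields point along the first $\ell$ vectors of the canonical basis $e_1,e_2,e_3$. The control $u$ is piecewise constant, with values in a neighbourhood $U$ of $0$ in $\R^\ell$. We take $\ell\in\{2,3\}$, because a single field conserves the angular momentum about its own direction.

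Exact controllability is impossible for such systems \cite{BMS}. One asks instead for \emph{approximate controllability}, meaning that the states reachable from any initial state are dense in the unit sphere. Lie--Galerkin methods gave this property for linear molecules \cite{BCS}. For $\ell=3$, they also settled the case of symmetric tops whose two rotational constants have irrational ratio \cite{BPS}. Asymmetric tops were treated by Pozzoli \cite{P}, again for $\ell=3$. He showed that \eqref{eq:top} is not controllable when $\delta$ lies along a principal axis, and that otherwise it is approximately controllable for almost every $A>B>C>0$. The exceptional set comes from resonances among infinitely many spectral gaps and is not explicit, so this does not decide the question for a given molecule. Simultaneous control of the two enantiomers of a chiral molecule was obtained in \cite{LPP} for finite sets of levels, and was left open there for the full spectrum.

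A second line of work concerns controllability in small time \cite{DN,CP,BP1,BP2}. On $\SO(3)$, Parada \cite{Pa} obtains it for the bi-invariant metric with seven control potentials. Buffe, Duca and Parada \cite{BDP} obtain it on every closed manifold, with a large family of specially constructed potentials. These results steer one state at a time. They do not cover \eqref{eq:top}, where the metric and the potentials are imposed by the molecule.

\medskip

To state our result, set $\Lambda=\diag(A,B,C)$ and
\[
K=\{k\in\OO(3)\mid k\delta=\delta,\ k\Lambda=\Lambda k\},\qquad
\Gamma=\{g\in\OO(3)\mid ge_j=e_j\text{ for }j\le \ell\}\times K .
\]
A pair $\gamma=(g,k)\in\Gamma$ acts on functions on $\OO(3)$ by $(S_\gamma\psi)(R)=\psi(g^{-1}Rk)$. The subgroup $\Gamma^+$ defined by $\det g=\det k$ preserves $\SO(3)$ and commutes with the evolution \eqref{eq:top}. We prove that there is no other constraint. Closures are taken in the unitary group, for the strong operator topology.

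\begin{theorem}\label{thm:main}
Let $A\ge B\ge C>0$, $\delta\ne0$ and $\ell\in\{2,3\}$.
\begin{itemize}
\item[(i)] The closure of the set of propagators of \eqref{eq:top} is the group of all unitary operators on $L^2(\SO(3))$ that commute with $S_\gamma$ for every $\gamma\in\Gamma^+$.
\item[(ii)] If $\ell=3$ and $U=\R^3$, then for every $\tau>0$ the propagators of duration $\tau$ are dense in this group.
\end{itemize}
\end{theorem}

Call the molecule \emph{chiral} if $A>B>C$ and $\delta_a\delta_b\delta_c\ne0$. The mirror image of a molecule is described by \eqref{eq:top} with $-\delta$ in place of $\delta$.

\begin{corollary}\label{cor:main}
For all $A\ge B\ge C>0$ and $\delta\neq0$, the following hold.
\begin{itemize}
\item[(i)] With three fields, \eqref{eq:top} is approximately controllable if and only if $\delta$ is not an eigenvector of $\Lambda$.
\item[(ii)] With two fields, \eqref{eq:top} is approximately controllable if and only if the molecule is chiral.
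\item[(iii)] Let the same control act on a molecule and on its mirror image. The resulting pairs of propagators are dense in the set of all pairs of unitary operators if and only if $\ell=3$ and the molecule is chiral.
\end{itemize}
In the controllable cases of (i) and (ii), the propagators are dense in the whole unitary group. If $U=\R^3$, the positive statements in (i) and (iii) hold in any prescribed time $\tau>0$.
\end{corollary}

Part (i) removes the exceptional set of \cite{P} and the irrationality assumption of \cite{BPS}. Theorem \ref{thm:main} also describes what can be reached in the noncontrollable cases. We do not know whether Theorem \ref{thm:main}(ii) holds with two fields.

The proof never uses the values of the rotational energies. In finite dimension, controllability can be read from the symmetries of two copies of the system driven by the same control. These are the \emph{quadratic symmetries} of \cite{ZS,ZZSB}. We prove that this principle remains true for a semibounded drift with compact resolvent and bounded control operators (Theorem \ref{thm:criterion}). We then compute the quadratic symmetries of the top by a geometric argument.

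\medskip

One family of dipoles needs separate attention. For $A>B>C$, it is given by the Hess--Appelrot condition (see, e.g., \cite{BBM})
\[
\delta_b=0,\qquad (B-C)\delta_a^2=(A-B)\delta_c^2 ,
\]
which says that the quadratic form $\Lambda$ is isotropic on $\delta^\perp$. The classical torque is orthogonal to $\delta$, so the classical angular momentum satisfies $\frac{d}{dt}\langle P,\delta\rangle=2\langle P\times\Lambda P,\delta\rangle$ for every control. Under the above condition, the right-hand side vanishes whenever $\langle P,\delta\rangle=0$. The sign of $\langle P,\delta\rangle$ is therefore conserved, and these dipoles must be excluded from the classical controllability theorem of \cite{P}. By Corollary \ref{cor:main}(i), the quantum system is nevertheless controllable.

\medskip

Section \ref{sec:criterion} proves the general criterion. Section \ref{sec:top} determines the linear and quadratic symmetries of the top and proves Theorem \ref{thm:main}(i). Section \ref{sec:small} proves Theorem \ref{thm:main}(ii).

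\section{Controllability of discrete spectrum systems}\label{sec:criterion}

\subsection{A criterion by quadratic symmetries}

Let $H$ be a self-adjoint operator on an infinite-dimensional Hilbert space $\cH$, bounded below and with compact resolvent. Let $V_1,\dots,V_\ell$ be bounded self-adjoint operators, and let $U$ be a neighbourhood of $0$ in $\R^\ell$. A \emph{propagator of duration $\tau$} is a finite product of operators $e^{-\ii t(H+\sum_ju_jV_j)}$, with $u\in U$ and times $t\ge0$ adding up to $\tau$. We denote by $\cG$ the closure of the set of all propagators.

Write $Y^{(2)}=Y\otimes1+1\otimes Y$. Let $\cM$ be the von Neumann algebra generated by the $e^{\ii tH}$ and the $V_j$. Let $\cN$ be the von Neumann algebra on $\cH\otimes\cH$ generated by the $e^{\ii tH^{(2)}}$ and the $V_j^{(2)}$. The commutants $\cM'$ and $\cN'$ consist of the linear and the quadratic symmetries, respectively. Clearly $\cG$ lies in the unitary group $\UU(\cM)$ of $\cM$.

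\begin{theorem}\label{thm:criterion}
Assume that $\cM$ has no nonzero invariant subspace of finite dimension. Then $\cG=\UU(\cM)$ if and only if $Y\otimes Y\in\cN$ for every $Y\in\cM$.
\end{theorem}

We use three standard facts. The first two are \cite[Theorems VIII.21, VIII.25 and VIII.31]{RS}.
\begin{itemize}
\item \emph{Convergence.} If self-adjoint operators $Y_n$ converge to a self-adjoint $Y$ pointwise on a common core, then $e^{\ii tY_n}\to e^{\ii tY}$.
\item \emph{Trotter's formula.} If $Y,Y'$ are self-adjoint and $Y+Y'$ is essentially self-adjoint on the intersection of their domains, then $(e^{\ii Y/n}e^{\ii Y'/n})^n\to e^{\ii(Y+Y')}$.
\item \emph{Recurrence.} If $Y$ has an orthonormal basis of eigenvectors, then the closure of $\{e^{-\ii tY}\mid t\ge0\}$ is a group. Indeed, it is a closed subsemigroup of the compact group of diagonal unitary operators.
\end{itemize}

\subsection{Roots of the dynamical Lie algebra}

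By recurrence, $\cG$ is a group. It contains every $e^{\ii tH}$ and, by Trotter's formula, every $e^{\ii tV_j}$. Following Keyl \cite{K}, we set
\[
\fg=\{Y\text{ bounded and self-adjoint}\mid e^{\ii tY}\in\cG\text{ for all }t\in\R\},\qquad \fL=\fg+\ii\fg .
\]
The product formulas for sums and commutators show that $\fg$ is a real vector space and that $\fL$ is a complex Lie algebra. Moreover $\fg$ is closed under bounded strong limits and under conjugation by $\cG$.

Let $\ft$ be a maximal commutative subspace of $\{Y\in\fg\mid Y\text{ commutes with }H\}$. The eigenspaces of $H$ have finite dimension, so some orthonormal basis $(v_a)$ diagonalizes both $H$ and $\ft$. The eigenvalues of $v_a$ define a linear form $\mu_a$ on $\R H\oplus\ft$, called its \emph{weight}. Write $Y_{ca}=\langle Yv_a,v_c\rangle$ and
\[
\fL_\alpha=\{Y\in\fL\mid Y_{ca}=0\text{ unless }\mu_c-\mu_a=\alpha\}.
\]
Then $[\fL_\alpha,\fL_\beta]\subset\fL_{\alpha+\beta}$ and $\fL_\alpha^*=\fL_{-\alpha}$. By maximality, $\fL_0=\ft+\ii\ft$. We call $\alpha\ne0$ a \emph{root} if $\fL_\alpha\ne0$.

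For $Y\in\fL$, let $Y_\alpha$ be obtained by keeping only the entries with $\mu_c-\mu_a=\alpha$. Then
\begin{equation}\label{eq:component}
Y_\alpha\in\fL_\alpha .
\end{equation}
To see this, note that the $e^{\ii tH}$ and $e^{\ii\ft}$ generate a closed subgroup of $\cG$ which is diagonal, hence compact. The operator $Y_\alpha$ is the integral of $zYz^{-1}$ against a character of this group.

The next two lemmas are close to known results on split Lie algebras with integrable roots \cite{N}. In our setting they have short direct proofs.

\begin{lemma}\label{lem:root}
For every root $\alpha$, the space $\fL_\alpha$ is spanned by one operator $X_\alpha$. It can be normalized so that $h_\alpha=[X_\alpha,X_\alpha^*]\in\ft$ satisfies $\alpha(h_\alpha)=2$. The spectrum of $h_\alpha$ is then finite, and $[X_\alpha^*,Y]\neq0$ for every bounded $Y\neq0$ with $[h_\alpha,Y]=2Y$.
\end{lemma}

\begin{proof}
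Let $0\ne X\in\fL_\alpha$ and $h=[X,X^*]\in\ft$. We first show that $\alpha(h)>0$. Exchanging $X$ and $X^*$ does not change this number, so we may assume $\alpha(H)\le0$. Only finitely many weights lie below a given energy, so each $v_a$ is annihilated by a power of $X$. Hence there is a weight vector $w\neq0$ in the range of $X$ with $Xw=0$. We have $hw=cw$, where $c\|w\|^2=\|X^*w\|^2>0$. The commutation relations give
\[
\|(X^*)^nw\|^2=n\Big(c-\frac{n-1}2\alpha(h)\Big)\|(X^*)^{n-1}w\|^2 .
\]
If $\alpha(h)\le0$, this contradicts the boundedness of $X$.

Rescale $X$ so that $\alpha(h)=2$. Then $(X,h,X^*)$ is an $\mathfrak{sl}_2$-triple of bounded operators, and it integrates to a norm-continuous unitary representation of $\mathrm{SU}(2)$. Only finitely many irreducible types occur, so $h$ has finite spectrum and $X$ is nilpotent. Every eigenvector of $\ad h$ therefore generates a finite-dimensional $\mathfrak{sl}_2$-module. In such modules $\ad X\circ\ad X^*$ is injective on the weight $2$ space, which gives the last assertion. Finally, $[X,[X^*,Y]]=-\alpha([X^*,Y])X$ for $Y\in\fL_\alpha$, so injectivity forces $\dim\fL_\alpha=1$.
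\end{proof}

\begin{lemma}\label{lem:finite}
For any roots $\alpha_1,\dots,\alpha_n$, the Lie algebra $\fs$ generated by the $X_{\alpha_i}$ and $X_{\alpha_i}^*$ is finite-dimensional and semisimple.
\end{lemma}

\begin{proof}
The algebra $\fs$ is graded by weights and stable under adjoints. It is spanned by the generators and by brackets of a generator with an element of $\fs$. Since root spaces have dimension one, its component $\fs_0$ of weight zero is spanned by the $h_{\alpha_i}$.

If $\beta$ is a root of $\fs$, then $h_\beta\in\fs_0$, so $\beta$ does not vanish on $\fs_0$. Suppose that two roots $\beta\ne\beta'$ of $\fs$ agree on $\fs_0$. Then $\beta'(h_\beta)=2$, so $[X_\beta^*,X_{\beta'}]\ne0$. Thus $\beta'-\beta$ is a root of $\fs$ vanishing on $\fs_0$, a contradiction. A root of $\fs$ is therefore determined by the numbers $\beta(h_{\alpha_i})$. These are differences of eigenvalues of the $h_{\alpha_i}$, so there are finitely many possibilities, and $\dim\fs<\infty$.

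The skew-adjoint part of $\fs$ is a compact Lie algebra, because its adjoint group preserves the operator norm. Each generator is a bracket, so $\fs=[\fs,\fs]$. Hence $\fs$ is semisimple.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We have $W\otimes W\in\cN$ for every $W\in\cG$. If $\cG=\UU(\cM)$, differentiation gives $Y^{(2)}\in\cN$ for all $Y\in\cM$. Hence $2Y\otimes Y=(Y^{(2)})^2-(Y^2)^{(2)}\in\cN$.

We now prove the converse. The algebra $\cM$ contains the injective compact operator $(H+\ii)^{-1}$, so $\cH$ is a direct sum of irreducible $\cM$-modules. Discarding repeated copies changes neither the hypothesis nor the conclusion. We may thus assume that $\cH=\bigoplus_\pi\cH_\pi$ and $\cM=\bigoplus_\pi B(\cH_\pi)$, with every $\cH_\pi$ infinite-dimensional. Choose the basis $(v_a)$ adapted to this decomposition, and let $E_{ca}$ be the matrix unit sending $v_a$ to $v_c$.

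Let $\Pi_\lambda$ be the eigenprojections of $H^{(2)}$. They have finite rank. Let $\cN_0$ be the $*$-algebra generated by the $\Pi_\lambda$, the $h^{(2)}$ with $h\in\ft$, and the $X_\beta^{(2)}$. By \eqref{eq:component}, it contains every $\Pi_\lambda V_j^{(2)}\Pi_{\lambda'}$, so its weak closure contains $\cN$. Finite-dimensional subspaces are closed, and therefore
\begin{equation}\label{eq:N0}
\Pi_\lambda\cN\Pi_\lambda\subset\cN_0\quad\text{for every }\lambda .
\end{equation}

We claim that each $X_\alpha$ has exactly one nonzero entry. Suppose that $(X_\alpha)_{ca}\ne0$ and $(X_\alpha)_{bd}\neq0$. Polarizing the hypothesis gives
\[
Q=E_{aa}\otimes E_{bb}+E_{bb}\otimes E_{aa}\in\cN .
\]
By \eqref{eq:N0}, $Q$ is a polynomial in some $\Pi_\lambda$, some $h^{(2)}$, and finitely many $X_\beta^{(2)}$. Let $\fs$ be generated by these $X_\beta$, by $X_\alpha$, and by their adjoints. By Lemma \ref{lem:finite}, its Killing form is nondegenerate. The dual tensor has the form
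\[
\mathcal C=\mathcal C_0+\sum_{\beta\text{ root of }\fs}c_\beta X_\beta\otimes X_\beta^*,\qquad \mathcal C_0\in\fs_0\otimes\fs_0,\quad c_\beta\neq0 .
\]
It commutes with $Y^{(2)}$ for $Y\in\fs$. It has total weight zero, so it also commutes with the $\Pi_\lambda$ and the $h^{(2)}$. Thus $\mathcal C$ commutes with $Q$, and $\mathcal C(v_a\otimes v_b)$ is a combination of $v_a\otimes v_b$ and $v_b\otimes v_a$. On the other hand, only $\beta=\alpha$ contributes to
\[
\langle\mathcal C(v_a\otimes v_b),v_c\otimes v_d\rangle=c_\alpha(X_\alpha)_{ca}\overline{(X_\alpha)_{bd}}\neq0 .
\]
Since $c\ne a$, we get $c=b$ and $d=a$. This proves the claim.

Join two indices $a\ne c$ when $(V_j)_{ca}\ne0$ for some $j$. In that case $\mu_c\neq\mu_a$, by \eqref{eq:component} and because $\fL_0$ is diagonal. The claim then gives $E_{ca},E_{ac}\in\fL$. Each connected component of this graph spans an invariant subspace of $\cM$, so the components are the bases of the $\cH_\pi$. Taking brackets, we obtain $E_{ca}\in\fL$ and $E_{aa}-E_{cc}\in\fg$ for all $a\ne c$ in one component. Letting $c\to\infty$ gives $E_{aa}\in\fg$. By bounded strong limits, $\fg$ contains every self-adjoint element of $\cM$. Hence $\cG=\UU(\cM)$.
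\end{proof}

\section{Controllability of rigid tops}\label{sec:top}

\subsection{The equation on the orthogonal group}

It is convenient to study \eqref{eq:top} on $M=\OO(3)$, with normalized Haar measure. Through $R\mapsto-R$, the second component of $M$ describes the mirror molecule.

After rotating the body frame and rescaling the control, we may assume
\[
\delta=e_3,\qquad
\Lambda=\begin{pmatrix}a_1&0&p_1\\0&a_2&p_2\\p_1&p_2&a_3\end{pmatrix},\qquad p_2=0\ \text{ if }a_1=a_2 .
\]
If $a_1=a_2$ and $p_1=0$, we say that the molecule is \emph{axial}. Then $K=\OO(2)$, the stabilizer of $e_3$. In all other cases,
\begin{equation}\label{eq:K}
K=\{\diag(\epsilon_1,\epsilon_2,1)\mid\epsilon_i=\pm1,\text{ and }\epsilon_i=1\text{ if }p_i\neq0\}.
\end{equation}
The Hess--Appelrot case is $a_1=a_2$ with $p_1\ne0$.

Let $L_i$ be the left-invariant vector field that generates right multiplication by the rotations about $e_i$. Thus $[L_1,L_2]=L_3$, and cyclically. The drift $H=-\sum_{i,j}\Lambda_{ij}L_iL_j$ is minus the Laplacian of a left-invariant metric. Gradients, lengths and distances refer to this metric. The control operators span the space of multiplications by
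\[
V_e(R)=\langle R\delta,e\rangle,\qquad e\in E=\operatorname{span}\{e_1,\dots,e_\ell\}.
\]
Given $e$, we write $y=R^Te$. Then $V_e=y_3$ and $L_iy=y\times e_i$. The vector field $X_e=\nabla V_e$ satisfies
\begin{gather}
X_e=-a_1y_2L_1+a_2y_1L_2+\omega L_3,\qquad \omega=p_2y_1-p_1y_2,\label{eq:X}\\
|X_e|^2=X_ey_3=a_1y_2^2+a_2y_1^2,\qquad X_ey_1=-a_2y_1y_3+\omega y_2 .\label{eq:Xy}
\end{gather}
For a vector field $Y$ we set $\widehat Y=Y+\frac12\operatorname{div}Y$. The map $Y\mapsto\widehat Y$ preserves brackets.

Let $\cS$ be the von Neumann algebra on $L^2(M)$ generated by the $S_\gamma$, $\gamma\in\Gamma$, and by multiplication by $\det R$. Its elements commute with $H$ and with the $V_e$, $e\in E$. The aim of this section is the following statement.

\begin{theorem}\label{thm:O3}
For system \eqref{eq:top} posed on $\OO(3)$, one has $\cG=\UU(\cS')$.
\end{theorem}

\subsection{Linear symmetries}

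\begin{lemma}\label{lem:comm}
On a closed Riemannian manifold, let $T$ be a bounded operator that preserves the domain of $\Delta$ and satisfies $[-\Delta,T]=\sigma T$, with $\sigma\in\R$. Then $T$ preserves $C^\infty$. If $T$ commutes with two smooth functions $f$ and $g$, then it commutes with $\widehat{\nabla f}$ and with $\langle\nabla f,\nabla g\rangle$.
\end{lemma}

\begin{proof}
The operator $T$ preserves the domain of every power of $\Delta$. The rest follows from the Jacobi identity, since $\widehat{\nabla f}=\frac12[\Delta,f]$ and $[\widehat{\nabla f},g]=\langle\nabla f,\nabla g\rangle$.
\end{proof}

Let $\cM_0\subset\cM$ be the von Neumann algebra generated by the $e^{\ii tH}V_ee^{-\ii tH}$, with $t\in\R$ and $e\in E$.

\begin{proposition}\label{prop:linear}
One has $\cM_0=\cM=\cS'$.
\end{proposition}

\begin{proof}
It suffices to show that $\cM_0'\subset\cS$. For $T\in\cM_0'$ and $\sigma\in\R$, the strong limit
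\[
T_\sigma=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{-\ii\sigma t}e^{\ii tH}Te^{-\ii tH}\,dt
\]
lies in $\cM_0'$ and satisfies $[H,T_\sigma]=\sigma T_\sigma$. If every $T_\sigma$ lies in $\cS$, then $T_\sigma=0$ for $\sigma\ne0$, and $T=T_0\in\cS$. We may therefore assume that $[H,T]=\sigma T$, so that Lemma \ref{lem:comm} applies.

Let $\cF$ be the algebra of bounded functions that commute with $T$. We shall use a cancellation rule: if $g$ is bounded, $f$ and $fg$ lie in $\cF$, and $f\ne0$ almost everywhere, then $g\in\cF$. Indeed, $f[T,g]=[T,fg]=0$. In Steps 1 and 2 we show that, when the molecule is not axial,
\begin{equation}\label{eq:functions}
y_3,\ y_1^2,\ y_2^2\in\cF,\qquad y_i\in\cF\ \text{ if }p_i\ne0,\qquad\text{for every }e\in E\setminus\{0\}.
\end{equation}

\emph{Step 1: the case $a_1\ne a_2$.}
Both $y_1^2+y_2^2=|e|^2-y_3^2$ and $|X_e|^2$ lie in $\cF$. By \eqref{eq:Xy}, so do $y_1^2$ and $y_2^2$. Computing $X_e(y_1^2)$ then gives $\omega y_1y_2\in\cF$. If only one $p_i$ is nonzero, cancellation gives $y_i\in\cF$. Suppose that $p_1p_2\neq0$. Squaring $\omega y_1y_2$ and cancelling gives $\omega^2\in\cF$, hence $y_1y_2\in\cF$, hence $\omega\in\cF$. The functions $\omega y_i$ are combinations of $y_1^2$, $y_2^2$ and $y_1y_2$. A last cancellation gives $y_1,y_2\in\cF$.

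\emph{Step 2: the case $a_1=a_2=a$.}
Let $y=R^Te_1$ and $y'=R^Te_2$, and set
\[
n=y_1y_2'-y_2y_1'=\det R\,\langle R\delta,e_3\rangle .
\]
From \eqref{eq:X} and $[aL_1+p_1L_3,aL_2]=(a^2+p_1^2)L_3-p_1(aL_1+p_1L_3)$, one computes
\[
[X_{e_1},X_{e_2}]=(a^2+p_1^2)\,nL_3+a\,(V_{e_1}X_{e_2}-V_{e_2}X_{e_1}).
\]
This identity remains true with $\widehat X_{e_j}$ in place of $X_{e_j}$, because $L_3n=0$ and $X_{e_1}V_{e_2}=X_{e_2}V_{e_1}$. Hence $T$ commutes with $nL_3$. Since $n^2=1-V_{e_1}^2-V_{e_2}^2\in\cF$, it also commutes with $L_3^2$. The eigenvalues $k$ of $-\ii L_3$ are integers, so $\Theta=e^{\pi L_3}=(-1)^k$ is a function of $L_3^2$. Thus $T$ commutes with $\Theta$.

Assume now that $p_1\ne0$, and let $e\in E$ be arbitrary. With $X_e^0=y_1L_2-y_2L_1$, we have
\[
\widehat X_e=a\widehat X^0_e-\frac{p_1}2[L_3^2,y_1].
\]
The first term commutes with $\Theta$ and the second anticommutes with it. So $T$ commutes with each of them. It follows that $[T,y_1]$ commutes with $L_3^2$, and hence with $\Theta$. But $[T,y_1]$ also anticommutes with $\Theta$, because $y_1$ does. Therefore $[T,y_1]=0$, and \eqref{eq:functions} follows.

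\emph{Step 3: conclusion when the molecule is not axial.}
Suppose that all the functions in \eqref{eq:functions} agree at $R$ and $R'$. For each $i$, the linear forms $\langle Re_i,\cdot\rangle$ and $\langle R'e_i,\cdot\rangle$ on $E$ then agree up to sign. The sign can be taken to be $+$ if $i=3$ or $p_i\ne0$. By \eqref{eq:K}, $R$ and $R'$ lie in the same $\Gamma$-orbit. By the Stone--Weierstrass theorem, $T$ commutes with all $\Gamma$-invariant functions.

A pair $(g,k)\ne(1,1)$ fixes $R$ exactly when $RkR^{-1}=g$. This forces $k\ne\pm1$, so the fixed set has dimension at most one. The finite group $\Gamma$ thus acts freely on an open set $M^\circ$ of full measure, whose intersection with each component of $M$ is connected. Consequently
\[
T=\sum_{\gamma\in\Gamma}\theta_\gamma S_\gamma,\qquad\theta_\gamma\in L^\infty(M).
\]
Apply $T$ to smooth functions supported in a small ball of $M^\circ$ whose translates are disjoint. This shows that $\theta_\gamma$ is smooth on $M^\circ$ and that $[H,\theta_\gamma]=\sigma\theta_\gamma$ there. The first-order part of this identity is $\nabla\theta_\gamma=0$. So $\theta_\gamma$ is constant on each component of $M$, and $T\in\cS$.

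\emph{Step 4: conclusion when the molecule is axial.}
Let $\Pi_k\in\cS$ be the projection onto
\[
\cH_k=\{\psi\in L^2(\SO(3))\mid-\ii L_3\psi=k\psi\}.
\]
Let $\kappa\in K$ be a reflection and $S=S_{(1,\kappa)}$. Then $\sum_k(\Pi_k+S\Pi_kS)=1$. Multiplying $T$ on both sides by elements of $\cS$, we may assume that $T=\Pi_{k'}T\Pi_k\neq0$.

Write $x=R\delta\in S^2$. Step 2 gives $k'=\pm k$ and $k'x_3T=kTx_3$. If $\ell=3$, then $T$ commutes with $x_3$, so $k'=k$. If $\ell=2$, the operator $S^*_0=S_0=S_{(\diag(1,1,-1),\kappa)}\in\cS$ exchanges $\cH_k$ and $\cH_{-k}$. Replacing $T$ by $S_0T$ if necessary, we may again assume $k'=k$.

Unless $\ell=2$ and $k=0$, the operator $T$ now commutes with $x_1,x_2,x_3$. The space $\cH_k$ consists of the sections of a line bundle over $S^2$, so $T$ acts on it as multiplication by a function $\theta(x)$. This function is smooth. It is annihilated by $X_{e_1}$ and $X_{e_2}$, whose projections span $TS^2$ away from the equator. Hence $\theta$ is constant.

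Finally, let $\ell=2$ and $k=0$. Then $\cH_0=L^2(S^2)$, on which $S_0$ is the reflection in the equator, and $T=\theta_0+\theta_1S_0$ for two functions $\theta_0,\theta_1$. The functions $T1=\theta_0+\theta_1$ and $Tx_3=(\theta_0-\theta_1)x_3$ are smooth on $S^2$. As before, $\theta_0$ and $\theta_1$ are constant on each open hemisphere. The smoothness of $T1$ and $Tx_3$ makes them constant on $S^2$. In both cases $T\in\cS$.
\end{proof}

\subsection{Quadratic symmetries}

We identify $L^2(M)\otimes L^2(M)$ with $L^2(M^2)$. Then $H^{(2)}$ is minus the Laplacian of the product metric, and $f^{(2)}(R_1,R_2)=f(R_1)+f(R_2)$.

The set $\cN\cap C(M^2)$ is a unital $C^*$-algebra. Write $z\sim z'$ if all its elements agree at $z$ and $z'$. By the Stone--Weierstrass theorem, a continuous function lies in $\cN$ if and only if it is constant on the equivalence classes. A union of classes is called \emph{saturated}.

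We need the following property of the wave equation. Let $\Omega$ be an open subset of a closed Riemannian manifold, let $r>0$, and set $\Omega_r=\{d(\cdot,\Omega)<r\}$. For $\psi\in L^2$,
\begin{equation}\label{eq:wave}
\psi=0\text{ a.e.\ on }\Omega_r\quad\Longleftrightarrow\quad \mathbf 1_\Omega\cos(t\sqrt{-\Delta})\psi=0\ \text{ for all }|t|<r .
\end{equation}
One direction is finite speed of propagation. The other is the global Holmgren--John--Tataru uniqueness theorem \cite{T,KKL}, applied after mollifying in time. Our use of \eqref{eq:wave} is borrowed from the boundary control method \cite{KKL}.

\begin{lemma}\label{lem:distance}
If $\Sigma\subset M^2$ is closed, saturated, and meets every component, then $d(\cdot,\Sigma)\in\cN$.
\end{lemma}

\begin{proof}
The quotient $M^2/\!\sim$ is compact and metrizable, so $\Sigma$ is the zero set of a continuous function $h\ge0$ in $\cN$. Let $\Omega=\{h<\varepsilon\}$. Every element of $\cN'$ commutes with $\mathbf 1_\Omega$ and with $H^{(2)}$, so it preserves the subspace described by \eqref{eq:wave}. Hence $\mathbf 1_{\Omega_r}\in\cN$ for all $r>0$, and
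\[
d(\cdot,\Omega)=\int_0^\infty(1-\mathbf 1_{\Omega_r})\,dr\in\cN .
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:square}
For every $e\in E$, one has $V_e\otimes V_e\in\cN$.
\end{lemma}

\begin{proof}
We may take $|e|=1$. Write $V=V_e$ and $X=X_e$, and let $\phi_t$ be the flow of $X$. By \eqref{eq:Xy}, the only critical values of $V$ are $\pm1$. Hence $V(\phi_tR)\to1$ as $t\to+\infty$, unless $R$ belongs to $Z=\{V=-1\}$.

By Lemma \ref{lem:comm} and induction, $(X^mV)^{(2)}\in\cN$ for all $m\ge0$. The function $V(\phi_tR)$ is real-analytic in $t$. Therefore $(V\circ\phi_t)^{(2)}$ is constant on classes for every $t$. Letting $t\to+\infty$, we see that
\[
\Sigma=(Z\times M)\cup(M\times Z)
\]
is saturated. For $c\in[-1,1]$, set $Z_c=\{V=c\}$. Then
\[
\Sigma_c=\Sigma\cap\{V^{(2)}=c-1\}=(Z\times Z_c)\cup(Z_c\times Z)
\]
is saturated too. Lemma \ref{lem:distance} applies to $\Sigma$ and to $\Sigma_c$.

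Let $z=(R_1,R_2)\sim z'=(R_1',R_2')$. Assume for instance that $d(R_2,Z)\le d(R_1,Z)$, and choose $c=V(R_1)$. Then $d(z,\Sigma_c)=d(z,\Sigma)$, so the same equality holds at $z'$. It reads
\[
\min_{i\ne j}\big(d(R_i',Z)^2+d(R_j',Z_c)^2\big)=\min_i d(R_i',Z)^2 .
\]
This forces $V(R'_j)=V(R_1)$ for some $j$. Since $V^{(2)}(z)=V^{(2)}(z')$, the remaining two values of $V$ agree as well. Thus $V\otimes V$ is constant on classes.
\end{proof}

\begin{proposition}\label{prop:quadratic}
For every $Y\in\cM$, one has $Y\otimes Y\in\cN$.
\end{proposition}

\begin{proof}
It suffices to show that every unitary $T\in\cN'$ commutes with $Y\otimes Y$. For $e\in E\setminus\{0\}$, set
\[
w_e=V_e\otimes1-1\otimes V_e,\qquad s_e=\operatorname{sign}w_e .
\]
Since $w_e\ne0$ almost everywhere, $s_e^2=1$. By Lemma \ref{lem:square} and polarization, $T$ commutes with all the products $w_ew_{e'}$. It therefore commutes with $|w_e|$ and with $s_es_{e'}$. So the unitary operator $\widetilde T=s_eTs_e$ does not depend on $e$. It commutes with every $V_e^{(2)}$, and
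\begin{equation}\label{eq:twist}
\widetilde Tw_e=w_eT,\qquad Tw_e=w_e\widetilde T .
\end{equation}

We claim that $\widetilde T$ commutes with $H^{(2)}$. The operators $T^{\pm1}$ and $s_e$ preserve $C_c^\infty(\{w_e\ne0\})$ and commute with $H^{(2)}$ on this space. By a partition of unity, $\widetilde T$ maps $C_c^\infty(M^2\setminus N)$ onto itself and commutes with $H^{(2)}$ there, where $N=\{w_{e_1}=w_{e_2}=0\}$. On $N$, the point $R_2\delta$ equals either $R_1\delta$ or its reflection in the plane $e_3^\perp$. So $N$ is the union of two closed submanifolds of codimension two. It has zero capacity, and $C_c^\infty(M^2\setminus N)$ is dense in the Sobolev space $H^1(M^2)$. The Friedrichs extension of $H^{(2)}$ from this subspace is therefore $H^{(2)}$ itself. This proves the claim.

Let $F$ be the operator that exchanges $R_1$ and $R_2$, and set
\[
T_+=\tfrac12(T+\widetilde T),\qquad T_-=\tfrac12(T-\widetilde T)F .
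\]
By \eqref{eq:twist} and $Fw_e=-w_eF$, both $T_\pm$ commute with $w_e$. They also commute with $V_e^{(2)}$ and $H^{(2)}$. Hence they commute with $V_e\otimes1$, with $1\otimes V_e$, and with the conjugates of these operators by $e^{\ii tH}\otimes e^{\ii tH}$. The conjugates generate $\cM_0\otimes1$ and $1\otimes\cM_0$. By Proposition \ref{prop:linear}, $T_\pm$ commute with $Y\otimes Y$ for all $Y\in\cM$. So does $F$, and hence so does $T=T_++T_-F$.
\end{proof}

\subsection{The reachable group}

\begin{proof}[Proof of Theorem \ref{thm:O3}]
The operator $V_{e_1}$ has no eigenvalue, so $\cM$ has no nonzero invariant subspace of finite dimension. Theorem \ref{thm:criterion} and Proposition \ref{prop:quadratic} give $\cG=\UU(\cM)$. By Proposition \ref{prop:linear}, $\cM=\cS'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The propagators commute with $\Gamma^+$. Conversely, let $W$ be a unitary operator on $L^2(\SO(3))$ that commutes with $\Gamma^+$. If $\Gamma=\Gamma^+$, extend $W$ to the other component by the identity. Otherwise extend it by $S_\gamma WS_\gamma^{-1}$, for some $\gamma\in\Gamma\setminus\Gamma^+$. The extension lies in $\UU(\cS')$. Apply Theorem \ref{thm:O3} and restrict to $L^2(\SO(3))$.
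\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\Gamma^+$ is nontrivial, its invariant functions form a proper closed invariant subspace. If it is trivial, Theorem \ref{thm:main}(i) gives the whole unitary group.

For $\ell=3$ we have $\Gamma^+\simeq K\cap\SO(3)$. A nontrivial rotation in $K$ fixes $\delta$ and $\Lambda\delta$, so these two vectors are parallel. Conversely, if they are parallel, the half-turn about $\delta$ lies in $K$. This proves (i).

For $\ell=2$ we have $\Gamma^+\simeq K$. The group $K$ fixes pointwise the $\Lambda$-invariant space spanned by $\delta,\Lambda\delta,\Lambda^2\delta$, and it contains the orthogonal symmetry about that space. So $K$ is trivial exactly when these three vectors are independent. By the Vandermonde determinant, this means that the molecule is chiral. This proves (ii).

By Theorem \ref{thm:O3}, the density in (iii) holds exactly when $\Gamma$ is trivial, that is, when $\ell=3$ and $K$ is trivial. The statements in prescribed time follow from Theorem \ref{thm:small} below.
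\end{proof}

\section{Controllability in arbitrarily small time}\label{sec:small}

In this section $\ell=3$, $U=\R^3$, and we still work on $M=\OO(3)$. By restriction to $\SO(3)$, Theorem \ref{thm:main}(ii) follows from the next statement.

\begin{theorem}\label{thm:small}
For every $\tau>0$, the propagators of duration $\tau$ are dense in $\cG=\UU(\cS')$.
\end{theorem}

The idea is to speed up the drift by conjugating it with diffeomorphisms. On $\R^d$, dilations are used for this purpose in \cite{BP1}. Here there is no scaling, and we average over the group instead.

For $\tau\ge0$, let $\cR_\tau$ be the set of unitary operators that, for every $\varepsilon>0$, are limits of propagators of duration at most $\tau+\varepsilon$. Then $\cR_\tau\cR_{\tau'}\subset\cR_{\tau+\tau'}$. If $W_n\in\cR_{\tau_n}$, $W_n\to W$ and $\tau_n\to\tau$, then $W\in\cR_\tau$. Conjugation by a left translation of $M$ only transforms the control by an orthogonal matrix, so it preserves $\cR_\tau$.

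\subsection{Phases and gradient flows}

A diffeomorphism $\phi$ of $M$ acts unitarily on $L^2(M)$ by $W_\phi\psi=|\operatorname{Jac}\phi^{-1}|^{1/2}\,\psi\circ\phi^{-1}$. Let $D$ be the group of those $\phi$ for which $W_\phi^{\pm1}\in\cR_0$. The following lemma combines arguments of \cite{DN,CP,BP2}; see also \cite[Lemma 3.1]{Pa}.

\begin{lemma}\label{lem:flows}
The set $\cR_0$ contains the constant phases and every $e^{\ii V_e}$. The group $D$ contains the flow of every $X_e$.
\end{lemma}

\begin{proof}
All limits are taken as $\tau\to0$, on the common core $C^\infty(M)$. First, $e^{-\ii(\tau H-V_e)}\to e^{\ii V_e}$, so $e^{\ii V_e}\in\cR_0$. Next,
\[
e^{\ii sV_e}He^{-\ii sV_e}=H+2\ii s\widehat X_e+s^2|X_e|^2 ,
\]
so the evolution of this operator during a time $\tau$ lies in $\cR_\tau$. Taking $s=\sqrt{t/\tau}$ gives $e^{-\ii t|X_e|^2}\in\cR_0$ for $t\ge0$.

By \eqref{eq:Xy}, the sum of $|X_e|^2$ over any orthonormal basis is the constant $a_1+a_2>0$. Hence $\cR_0$ contains all constant phases, and then $e^{\ii t|X_e|^2}$ for all real $t$. Trotter's formula now gives $e^{-\ii\tau(H+2\ii s\widehat X_e)}\in\cR_\tau$. Taking $s=t/(2\tau)$, we obtain $e^{t\widehat X_e}\in\cR_0$ for all real $t$. This is the operator $W_\phi$ for the flow of $X_e$ at time $-t$.
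\end{proof}

\subsection{Averaging the drift}

For a real symmetric $3\times3$ matrix $J$, let $H_J=-\sum J_{ij}L_iL_j$. This operator preserves the finite-dimensional blocks of the Peter--Weyl decomposition, and so it has a basis of eigenvectors. Define
\[
\cJ=\{J\mid e^{-\ii tH_J}\in\cR_t\text{ for all }t\ge0\},\qquad
\cZ=\{J\mid e^{-\ii tH_J}\in\cR_0\text{ for all }t\ge0\}.
\]
We have $\Lambda\in\cJ$, and our aim is to prove $\Lambda\in\cZ$. Recurrence and the product formula in each block show that $\cZ$ is a vector space and that $\cJ+\cZ\subset\cJ$.

We identify $J$ with the tensor field $\sum J_{ij}L_i\otimes L_j$. For a diffeomorphism $\phi$, we write $(\phi_*J)(R)$ for the matrix of its push-forward in the frame $(L_i)$, and we set
\[
\cT_\phi J=\int_M(\phi_*J)(R)\,dR .
\]

\begin{lemma}\label{lem:average}
The set $\cJ$ is bounded modulo $\cZ$. For $\phi\in D$, the linear map $\cT_\phi$ preserves $\cJ$ and $\cZ$.
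\end{lemma}

\begin{proof}
If the first assertion failed, there would be $J_n\in\cJ\cap\cZ^\perp$ with $|J_n|\to\infty$ and $J_n/|J_n|\to J$. Since $e^{-\ii tH_{J_n}/|J_n|}\in\cR_{t/|J_n|}$, the unit vector $J\in\cZ^\perp$ would lie in $\cZ$, which is absurd.

Let $J\in\cJ$ and $Q=W_\phi H_JW_\phi^{-1}$. This is a real, symmetric differential operator of second order. Hence $Q=-\sum L_i(\phi_*J)_{ij}L_j+f$ for a smooth function $f$. Let $Q_g$ be its conjugate by the left translation by $g\in M$. Then $e^{-\ii tQ_g}\in\cR_t$, and the average of the $Q_g$ is $\overline Q=H_{\cT_\phi J}+\int_Mf$.

Take a Riemann sum $\sum_jc_jQ_{g_j}$ for this average, and let $\Phi(s)=\prod_je^{-\ii sc_jQ_{g_j}}\in\cR_s$. Let $\mathcal P$ be a finite sum of Peter--Weyl blocks. It consists of smooth functions and is invariant under $\overline Q$. A first-order expansion in $s$ and a telescoping sum give
\[
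\limsup_{n\to\infty}\big\|\big(\Phi(t/n)^n-e^{-\ii t\overline Q}\big)|_{\mathcal P}\big\|\le t\,\Big\|\Big(\sum_jc_jQ_{g_j}-\overline Q\Big)\Big|_{\mathcal P}\Big\| .
\]
The right-hand side tends to $0$ as the Riemann sum is refined. Thus $e^{-\ii t\overline Q}\in\cR_t$. Constant phases lie in $\cR_0$, so $\cT_\phi J\in\cJ$. The same argument applies to $\cZ$.
\end{proof}

\begin{lemma}\label{lem:definite}
The space $\cZ$ contains a positive definite matrix.
\end{lemma}

\begin{proof}
Suppose not. By separation, there is a positive semidefinite $\Xi\ne0$ with $\tr(\Xi J)=0$ for all $J\in\cZ$. Choose $\nu\in\R^3\setminus\{0\}$ with $\nu\nu^T\le\Xi$. By Lemma \ref{lem:average},
\begin{equation}\label{eq:bounded}
\sup_{\phi\in D}\nu^T(\cT_\phi\Lambda)\nu<\infty .
\end{equation}

Regard $\nu$ as a left-invariant one-form. By \eqref{eq:X}, the fields $X_e$ span a left-invariant field of planes. It is nowhere involutive, because $\mathfrak{so}(3)$ has no subalgebra of dimension two. So $\nu$ cannot vanish identically on all the $X_e$ and all the $[X_{e'},X_e]$. Hence $\nu(Y)\not\equiv0$ for some $Y=\chi_*X_e$, where $\chi\in D$ belongs to the flow of some $X_{e'}$.

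The flow $\phi_t$ of $Y$ lies in $D$ and is conjugate to a gradient flow. Therefore $|Y(\phi_{-t}R)|\to0$ as $t\to\infty$, for every $R$. The Cauchy--Schwarz inequality gives, wherever $Y(R)\neq0$,
\[
\nu^T(\phi_{t*}\Lambda)(R)\,\nu=|\phi_t^*\nu|^2(\phi_{-t}R)\ge\frac{\nu(Y(R))^2}{|Y(\phi_{-t}R)|^2}.
\]
By Fatou's lemma, $\nu^T(\cT_{\phi_t}\Lambda)\nu\to\infty$. This contradicts \eqref{eq:bounded}.
\end{proof}

\subsection{The drift is reachable in arbitrarily small time}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $J\in\cZ$ be positive definite. By Trotter's formula, $\cR_0$ contains all the propagators of the top that has $J$ in place of $\Lambda$. The group $K$ of that top lies in the stabilizer $\OO(2)$ of $e_3$. Applying Theorem \ref{thm:O3} to it, we find that $\cR_0$ contains every unitary operator that commutes with $\det R$ and with the right translations by $\OO(2)$.

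This applies to $e^{\ii tL_3^2}$, so $e_3e_3^T\in\cZ$. It also applies to $W_\phi^{\pm1}$, where $\phi$ is the time-one flow of $X^0=y_1L_2-y_2L_1$, for a fixed $e\neq0$. Indeed, $X^0$ is the gradient of $V_e$ for the bi-invariant metric. Thus $\phi\in D$. We have
\[
[X^0,L_3]=0,\qquad [X^0,L_i]=y_3L_i-y_iL_3\quad(i=1,2).
\]
Consequently, there are functions $\rho>0$, $c_1$ and $c_2$ such that
\[
\phi_*L_3=L_3,\qquad\phi_*L_i=\rho L_i+c_iL_3\quad(i=1,2).
\]
The Jacobian of $\phi^{-1}$ is $\rho^{-2}$, so $\int_M\rho^{-2}=1$. The function $\rho$ is not identically $1$, since $\int_MV_e\circ\phi>\int_MV_e$. Jensen's inequality then gives
\[
m_1=\int_M\rho>1,\qquad m_2=\int_M\rho^2>1 .
\]

The map $\cT_\phi$ is block triangular. It fixes $L_3\otimes L_3$. Modulo this tensor, it multiplies $L_i\otimes L_3+L_3\otimes L_i$ by $m_1$, for $i=1,2$. Modulo all the preceding tensors, it multiplies $L_i\otimes L_j+L_j\otimes L_i$ by $m_2$, for $i,j\in\{1,2\}$. Since $e_3e_3^T\in\cZ$, every eigenvalue of the map induced by $\cT_\phi$ on the quotient by $\cZ$ is greater than $1$. By Lemma \ref{lem:average}, the sequence $\cT_\phi^n\Lambda$ is bounded in this quotient. Hence $\Lambda\in\cZ$.

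By Trotter's formula, every propagator now lies in $\cR_0$, and so $\cG\subset\cR_0$. Let $W\in\cG$ and $\tau>0$. There are propagators $W_n\to We^{\ii\tau H}$ whose durations $\tau_n$ tend to $0$. The propagators $W_ne^{-\ii(\tau-\tau_n)H}$ have duration $\tau$ and converge to $W$.
\end{proof}

\end{document}
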